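\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\hn}{\mathcal H_n}
\newcommand{\fn}{\mathcal F_n}
\newcommand{\bkzz}{\mathbb B_k(Z,Z)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The Bergman kernel of Siegel cusp forms]{A short proof of the sharp
bounds for the Bergman kernel of holomorphic Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in every degree $n$, the Bergman kernel of the
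space of Siegel cusp forms of large even weight $k$ has supremum of order
$k^{3n(n+1)/4}$. This contains the main theorem of Das and Krishna. The upper
bound comes from the Schwarz lemma, the mean value inequality and a pigeonhole
argument modulo $4n+1$. It needs no formula for the kernel and no estimate for
Fourier coefficients or Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the size of holomorphic Siegel cusp forms when the
degree $n$ is fixed and the weight $k$ grows. Write $S_k^n$ for the space of
cusp forms of weight $k$ on $\Gamma_n=\Sp(n,\mathbb Z)$, and $\norm{F}_2$ for
the Petersson norm. For $F\in S_k^n$ and a point $Z=X+iY$ of the Siegel upper
half-space $\hn$, put
\[
 \phi_F(Z):=\det(Y)^k|F(Z)|^2,\qquad
 \norm{F}_\infty:=\sup_{Z\in\hn}\phi_F(Z)^{1/2}.
\]
Summing over an orthonormal basis $\mathcal B_k^n$ of $S_k^n$ gives the Bergman
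kernel on the diagonal,
\[
 \bkzz:=\sum\nolimits_{G\in\mathcal B_k^n}\phi_G(Z).
\]

We recall what is known about it. For $n=1$, Xia's bounds for Hecke eigenforms
\cite{Xia} give $\sup_Z\bkzz=k^{3/2+o(1)}$, and Friedman, Jorgenson and Kramer
\cite{FJK} proved the upper bound $O(k^{3/2})$; see also \cite{AMM}. In any
degree the kernel is $O(k^{n(n+1)/2})$ on a fixed compact set, by Cogdell and
Luo \cite{CL}. Das and Krishna conjectured that its supremum over all of $\hn$
has order $k^{3n(n+1)/4}$. Their main result \cite[Theorem~1.3]{DK} is that,
for large even $k$,
\begin{equation}\label{dk}
 k^{3n(n+1)/4}\ll_n\sup_{Z\in\hn}\bkzz\ll_{n,\epsilon}
 \begin{cases}
  k^{3/2}&(n=1),\\
  k^{9/2+\epsilon}&(n=2),\\
  k^{(5n-3)(n+1)/4+\epsilon}&(n\ge3).
 \end{cases}
\end{equation}
The conjectured upper bound in all degrees appears in the preprint \cite{KM} of
Kramer and Mandal, who use the heat kernel. Das \cite{Da} then proved the
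conjecture by a simpler method based on Poincar\'e series. Both papers also
treat subgroups of $\Gamma_n$, which are not considered here. The following
statement is therefore known, and our contribution is its proof.

\begin{thm}\label{main}
Let $n\ge1$. For every integer $k\ge1$,
\begin{equation}\label{upper}
 \sup\nolimits_{Z\in\hn}\bkzz\ll_n k^{3n(n+1)/4}.
\end{equation}
For every even $k$ with $S_k^n\ne\{0\}$, which includes all sufficiently large
even $k$,
\begin{equation}\label{lower}
 \sup\nolimits_{Z\in\hn}\bkzz\gg_n k^{3n(n+1)/4}.
\end{equation}
\end{thm}

Since $3n\le5n-3$ for $n\ge3$, this contains every case of \eqref{dk}, with
$\epsilon=0$. For individual forms it says the following.

\begin{cor}\label{cor}
Every $F\in S_k^n$ satisfies $\norm{F}_\infty\ll_n k^{3n(n+1)/8}\norm{F}_2$,
and the exponent cannot be lowered.
\end{cor}

\subsection{Remarks on the proof and its sources}
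The upper bounds in \cite{DK} combine two analyses. One estimates the series
over $\Gamma_n$ that represents the kernel. The other estimates the Fourier
expansion, and for $n=2$ it requires Kitaoka's work on Kloosterman sums and
Bessel functions. The argument of \cite{KM} constructs the weight $k$ heat
kernel from spherical functions. That of \cite{Da} expands the Bergman kernel
in a Fourier series, bounds the Poincar\'e series of every index on the
fundamental domain, and sums over the index.

We look instead at one form $F$ near one point $Z_0$, where $\phi_F$ is
largest. Put $N=n(n+1)/2$. There are three steps, and they are the same in all
degrees.
\begin{enumerate}
\item[(a)] By the Schwarz lemma, $\im Z_0=O(k)$ (Lemma~\ref{height}).
\item[(b)] Up to a constant, $\phi_F(Z_0)$ is at most the mean of $\phi_F$ over
a ball $\Omega$ about $Z_0$ of radius $\asymp k^{-1/2}$ and volume
$\asymp k^{-N}$ (Lemma~\ref{mean}).
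\item[(c)] Because of (a), the ball $\Omega$ covers each point of
$\Gamma_n\backslash\hn$ only $O(k^{N/2})$ times (Lemma~\ref{count}).
\end{enumerate}
Together they give the exponent $N+N/2=3n(n+1)/4$.

Each step has a precedent. Applying the maximum principle at $Z_0$, as in (a),
is a classical way to show that a cusp form is determined by finitely many
Fourier coefficients; see \cite[Ch.~I, \S3]{Fr} and Poor and Yuen \cite{PY}.
Here it replaces the derivation of the cut-off $Y=O(k)$ in \cite[\S4]{DK}.
Step (b) is standard in complex geometry; see for example \cite{Be}. Counting
the group elements that almost fix a point is familiar from Iwaniec and Sarnak
\cite{IS}. Das and Krishna carry out such a count for $n=1$ in
\cite[\S7.2]{DK}, and they suggest extending it to higher degrees. What makes
the count short in every degree is that a congruence condition determines a
bounded trace. This device is borrowed from the study of short geodesics on
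congruence covers, as in \cite{BS}.

For the lower bound we keep the scheme of \cite[\S3.1]{DK}. It rests on a
theorem of Kowalski, Saha and Tsimerman \cite[Theorem~4]{KST}, and we prove the
case that is needed in Lemma~\ref{coef}. The limiting argument there is theirs.
Their lemma on $|\det(CZ+D)|$, whose proof uses the structure of the boundary
of the fundamental domain, is replaced by one application of the Cauchy--Binet
formula.

No result of the papers just discussed is assumed. We use only the textbook
facts listed in the next section.

\section{Notation and setting}\label{prelim}

General references for this section are \cite{Fr} and \cite{Kl}.

\smallskip\noindent(1)
From now on, all implied constants depend on $n$ alone. We write
$N=n(n+1)/2$ and $e(z)=e^{2\pi iz}$. For a matrix $A$, the transpose is $A^t$
and $\norm{A}^2=\tr(A^t\overline A)$, so that $\norm{AB}\le\norm{A}\norm{B}$.
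For real symmetric matrices, $A\ge B$ means that $A-B$ is positive
semi-definite. The set of symmetric $n\times n$ matrices over $\mathbb Z$ is
$\Sym(n,\mathbb Z)$, and likewise over $\mathbb C$.

\smallskip\noindent(2)
An element $\gamma=\smat ABCD$ of $\Sp(n,\mathbb R)$ has determinant $1$ and
satisfies $CD^t=DC^t$ and $AD^t-BC^t=1_n$. It acts on $\hn$ by
$\gamma\langle Z\rangle=(AZ+B)(CZ+D)^{-1}$. The action preserves
$d\mu=\det(Y)^{-n-1}dX\,dY$, where $dX\,dY=\prod_{i\le j}dx_{ij}\,dy_{ij}$.
The stabiliser of $i1_n$ consists of orthogonal matrices, and
\[
 g_Z:=\begin{pmatrix}1_n&X\\0&1_n\end{pmatrix}
      \begin{pmatrix}Y^{1/2}&0\\0&Y^{-1/2}\end{pmatrix}
\]
takes $i1_n$ to $Z$. For $Z_0=X_0+iY_0\in\hn$ and $0<\delta\le1/2$, our ball of
radius $\delta$ about $Z_0$ is
\[
 \Omega(Z_0,\delta):=\{Z_W\mid W\in\Sym(n,\mathbb C),\ \norm{W}\le\delta\},
\]
where $Z_W:=g_{Z_0}\langle i1_n+W\rangle=Z_0+Y_0^{1/2}WY_0^{1/2}$.

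\smallskip\noindent(3)
Let $\fn$ be Siegel's fundamental domain. The sets $\gamma\langle\fn\rangle$,
$\gamma\in\Gamma_n$, cover $\hn$. Almost every point is covered exactly twice,
as $\pm\gamma$ act alike. There is a constant $c_n>0$ such that
\begin{equation}\label{red}
 Y\ge c_n\operatorname{diag}(y_{11},\dots,y_{nn}),\qquad
 y_{jj}\ge\sqrt3/2\qquad(Z\in\fn);
\end{equation}
see \cite[pp.~20, 30]{Kl}.

\smallskip\noindent(4)
Each $F\in S_k^n$ has an absolutely convergent expansion
$F(Z)=\sum_Ta_F(T)e(\tr TZ)$, where $T=(t_{ij})$ runs over the positive
definite half-integral matrices. In particular each $t_{jj}$ is a positive
integer. The function $\phi_F$ is $\Gamma_n$-invariant and attains its maximum
\cite[Hilfssatz~I.3.11]{Fr}. The Petersson product is
$\langle F,G\rangle=\int_{\fn}F\overline G\det(Y)^k\,d\mu$.

\smallskip\noindent(5)
This item is needed only for the lower bound. Let $\Gamma_\infty$ be the group
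of translations $\smat{1_n}{B}{0}{1_n}$ with $B\in\Sym(n,\mathbb Z)$. For even
$k>2n$, the Poincar\'e series of index $1_n$ is
\begin{equation}\label{poin}
 P_k(Z):=\sum\nolimits_{\gamma\in\Gamma_\infty\backslash\Gamma_n}
 \det(CZ+D)^{-k}\,e(\tr\gamma\langle Z\rangle).
\end{equation}
The series of absolute values converges uniformly on compact sets, and
$P_k\in S_k^n$. Unfolding gives $\langle F,P_k\rangle=2I_k\,a_F(1_n)$ for all
$F\in S_k^n$, where
\begin{equation}\label{gamma}
\begin{split}
 I_k&:=\int_{Y>0}\det(Y)^{k-n-1}e^{-4\pi\tr Y}\,dY\\
 &\phantom{:}=\pi^{n(n-1)/4}(4\pi)^{N-nk}\prod_{j=1}^n
 \Gamma\Big(k-\frac{n+j}{2}\Big).
\end{split}
\end{equation}
See \cite{Ma} or \cite[\S6]{Kl}.

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

We deduce the theorem from four lemmas, which are proved in
Sections~\ref{secheight}--\ref{secball}. If $S_k^n=\{0\}$ then \eqref{upper} is
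trivial. Otherwise write $F=\sum_Gc_GG$ in the basis $\mathcal B_k^n$. By the
Cauchy--Schwarz inequality $\phi_F(Z)\le\norm{F}_2^2\,\bkzz$, with equality
when $c_G=\overline{G(Z)}$. This gives the usual extremal property
\begin{equation}\label{ext}
 \sup_{Z\in\hn}\bkzz
 =\sup_{0\ne F\in S_k^n}\frac{\norm{F}_\infty^2}{\norm{F}_2^2}.
\end{equation}
In particular, the corollary follows from the theorem.

\subsection{The lower bound}
Put $a_k=a_{P_k}(1_n)$, so that $\norm{P_k}_2^2=2I_ka_k$. By Lemma~\ref{coef}
there is a $k_0=k_0(n)$ such that $a_k\ge1$, and hence $P_k\ne0$, for all even
$k\ge k_0$. Fourier inversion at $Y=y1_n$ gives
\[
 a_ke^{-2\pi ny}\le\max_X|P_k(X+iy1_n)|\le y^{-nk/2}\norm{P_k}_\infty .
\]
Take $y=k/(4\pi)$. By \eqref{gamma} and Stirling's formula, in the form
$\Gamma(k-\alpha)\asymp(k/e)^kk^{-\alpha-1/2}$ for $\alpha=(n+j)/2$, we get
\[
 \frac{\norm{P_k}_\infty^2}{\norm{P_k}_2^2}
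 \ge\frac{a_k}{2I_k}\Big(\frac{k}{4\pi e}\Big)^{nk}
 \gg\prod_{j=1}^nk^{(n+j+1)/2}=k^{3n(n+1)/4}.
\]
By \eqref{ext}, this proves \eqref{lower} for even $k\ge k_0$. For the finitely
many smaller weights with $S_k^n\ne\{0\}$ the supremum is positive, so they are
covered after decreasing the constant.

\subsection{The upper bound}
Let $0\ne F\in S_k^n$, and let $\phi_F$ attain its maximum at $Z_0\in\fn$. By
Lemma~\ref{height}, the point $Z_0$ satisfies the hypothesis of
Lemma~\ref{count}. Take $\eta=\eta(n)$ from the latter lemma and put
$\Omega=\Omega(Z_0,\eta k^{-1/2})$. Applying in turn Lemma~\ref{mean}, the
invariance of $\phi_F\,d\mu$, and Lemma~\ref{count}, we find
\begin{align*}
 \norm{F}_\infty^2=\phi_F(Z_0)
 &\ll k^N\int_\Omega\phi_F\,d\mu\\
 &=\frac{k^N}{2}\int_{\fn}
 \#\{\gamma\in\Gamma_n\mid\gamma\langle Z\rangle\in\Omega\}\,
 \phi_F(Z)\,d\mu(Z)
 \ll k^{3N/2}\norm{F}_2^2 .
\end{align*}
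By \eqref{ext}, this is \eqref{upper}. \qed

\section{Locating the maximum using the Fourier series}\label{secheight}

Only the support of the Fourier expansion is used here. The size of the
coefficients plays no role.

\begin{lem}\label{height}
There is a constant $b=b(n)\ge1$ with the following property. If
$0\ne F\in S_k^n$ and $\phi_F$ attains its maximum at $Z_0=X_0+iY_0\in\fn$,
then
\begin{equation}\label{range}
 b^{-1}1_n\le Y_0\le bk\,1_n .
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from \eqref{red}. For the second, write
$Y_0=(y_{ij})$ and fix $j$. Let $E$ be the matrix with $1$ in position $(j,j)$
and $0$ elsewhere, and put $s=c_ny_{jj}/2$. By \eqref{red} we have
$Y_0\ge2sE$, so the point $Z_1=Z_0-isE$ satisfies $\im Z_1\ge Y_0/2$. The power
series
\[
 f(w):=\sum\nolimits_Ta_F(T)\,e(\tr TZ_1)\,w^{t_{jj}}
\]
therefore converges absolutely for $|w|\le1$. It vanishes at $w=0$ because
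every $t_{jj}\ge1$, and $f(e(z))=F(Z_1+zE)$ for $\im z\ge0$.

For real $x$, the maximality of $\phi_F(Z_0)$ gives
\[
 |f(e(x))|^2=\frac{\phi_F(Z_1+xE)}{\det(\im Z_1)^k}
 \le\frac{\phi_F(Z_0)}{\det(Y_0/2)^k}=2^{nk}|F(Z_0)|^2 .
\]
Hence, by the Schwarz lemma,
\[
 |F(Z_0)|^2=|f(e^{-2\pi s})|^2\le e^{-4\pi s}\,2^{nk}|F(Z_0)|^2 .
\]
Since $F(Z_0)\ne0$, we get $4\pi s\le nk\log2$. Thus $y_{jj}\ll k$ for each
$j$, and the lemma follows from $Y_0\le\tr(Y_0)1_n$.
\end{proof}

\section{A Fourier coefficient of the Poincar\'e series}\label{seccoef}

As in \cite{KST}, we compute the coefficient at a fixed height, where the terms
of \eqref{poin} with $C\ne0$ decay as $k$ grows.

\begin{lem}\label{coef}
For even $k\ge2n+2$ we have $a_{P_k}(1_n)=2^nn!+O(2^{-k})$.
\end{lem}

\begin{proof}
Let $Z=X+2i1_n$. We first show that
\begin{equation}\label{two}
 |\det(CZ+D)|\ge2\qquad\text{for all }\smat ABCD\in\Gamma_n
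 \text{ with }C\ne0 .
\end{equation}
Consider the real $n\times2n$ matrix $L=(2C,\ CX+D)$. Since $C(CX+D)^t$ is
symmetric, we have $(CZ+D)(C\overline Z+D)^t=LL^t$. By the Cauchy--Binet
formula, $|\det(CZ+D)|^2$ is thus the sum of the squares of the $n\times n$
minors of $L$.

Choose $r\ge1$ columns of $C$ that form a basis of its column space. As $(C,D)$
has rank $n$, we can complete them to a basis of $\mathbb R^n$ by $n-r$ columns
of $D$. The corresponding minor of $(C,D)$ is a non-zero integer $m$. The
columns of $CX$ lie in the span of the chosen columns of $C$, so the same minor
of $L$ equals $2^rm$. This proves \eqref{two}.

Now insert \eqref{poin} into
\[
 a_{P_k}(1_n)=\int_{|x_{ij}|\le1/2}P_k(Z)\,e(-\tr Z)\,dX\qquad(Z=X+2i1_n).
\]
The cosets with $C=0$ are represented by the matrices
$\smat{U}{0}{0}{(U^t)^{-1}}$ with $U\in\GL(n,\mathbb Z)$. As $k$ is even, their
terms are $e(\tr U^tUZ)$. So they contribute $\#\{U\mid U^tU=1_n\}=2^nn!$.

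By \eqref{two}, each remaining term is, in absolute value, at most
$2^{2n+2-k}$ times the corresponding term of $P_{2n+2}$. The series of absolute
values for $P_{2n+2}$ is bounded on the compact domain of integration, and
$|e(-\tr Z)|=e^{4\pi n}$ there. These terms therefore contribute $O(2^{-k})$.
\end{proof}

\section{Bounds using a small ball}\label{secball}

\subsection{Bounding \texorpdfstring{$\phi_F$}{phi} using the mean value
inequality}
On a ball of radius $k^{-1/2}$, the weight $\det(Y)^k$ is comparable to the
squared modulus of a holomorphic function. This gives the next lemma.

\begin{lem}\label{mean}
Let $F\in S_k^n$, $Z_0\in\hn$ and $0<\delta\le\frac12k^{-1/2}$. Then
\[
 \phi_F(Z_0)\ll\delta^{-2N}\int_{\Omega(Z_0,\delta)}\phi_F\,d\mu .
\]
\end{lem}

\begin{proof}
On the Euclidean ball $\norm{W}\le\delta$ in
$\Sym(n,\mathbb C)\cong\mathbb C^N$, consider the holomorphic function
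\[
 H(W):=\det(Y_0)^{k/2}F(Z_W)\exp\big(-\tfrac{ik}{2}\tr W\big).
\]
Put $V=\im W$, so that $\det(\im Z_W)=\det(Y_0)\det(1_n+V)$. The eigenvalues
$v$ of $V$ satisfy $|v|\le1/2$, and hence $\log(1+v)\ge v-v^2$. Therefore
\[
 \phi_F(Z_W)=|H(W)|^2\det(1_n+V)^ke^{-k\tr V}
 \ge|H(W)|^2e^{-k\norm{V}^2}\ge e^{-1/4}|H(W)|^2 .
\]
Let $dW$ be Lebesgue measure. The invariance of $\mu$ under $g_{Z_0}$ gives
$d\mu(Z_W)=\det(1_n+V)^{-n-1}dW\gg dW$. Since $|H|^2$ is subharmonic and the
ball has volume $\asymp\delta^{2N}$,
\[
 \phi_F(Z_0)=|H(0)|^2\ll\delta^{-2N}\int_{\norm{W}\le\delta}|H(W)|^2\,dW
 \ll\delta^{-2N}\int_{\Omega(Z_0,\delta)}\phi_F\,d\mu .\qedhere
\]
\end{proof}

\subsection{Counting points of an orbit in \texorpdfstring{$\Omega$}{the ball}}
It remains to bound the number of times the ball overlaps itself in the
quotient. We show that, in the principal congruence subgroup of level $4n+1$,
only translations can cause an overlap.

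\begin{lem}\label{count}
There is a constant $\eta=\eta(n)\in(0,\frac12]$ with the following property.
Let $k\ge1$, let $Z_0\in\hn$ satisfy \eqref{range}, and put
$\Omega=\Omega(Z_0,\eta k^{-1/2})$. Then for every $Z\in\hn$,
\[
 \#\{\gamma\in\Gamma_n\mid\gamma\langle Z\rangle\in\Omega\}\ll k^{N/2}.
\]
\end{lem}

\begin{proof}
Put $q=4n+1$ and $\delta=\eta k^{-1/2}\le\eta$. The implied constants below do
not depend on $\eta$, which we take small enough in terms of them.

The matrices to be counted fall into at most $q^{4n^2}$ classes modulo $q$. If
$\gamma_1$ and $\gamma_2$ lie in the same class, then
$\gamma=\gamma_2\gamma_1^{-1}$ satisfies
\begin{equation}\label{overlap}
 \gamma\equiv1_{2n}\pmod q,\qquad
 \gamma\langle\Omega\rangle\cap\Omega\ne\emptyset .
\end{equation}
It is therefore enough to show that \eqref{overlap} has $O(k^{N/2})$ solutions
$\gamma=\smat ABCD\in\Gamma_n$. Fix one, and put
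$u=g_{Z_0}^{-1}\gamma g_{Z_0}$.

\smallskip
\emph{Step 1: $u$ is close to an orthogonal matrix.}
By \eqref{overlap}, $u\langle i1_n+W\rangle=i1_n+W'$ for some $W,W'$ of norm at
most $\delta$. The matrices $p=g_{i1_n+W}$ and $p'=g_{i1_n+W'}$, and their
inverses, are $1_{2n}+O(\delta)$. The matrix $\kappa=(p')^{-1}up$ fixes $i1_n$,
so it is orthogonal, and
\begin{equation}\label{near}
 u=p'\kappa p^{-1}=\kappa+O(\delta).
\end{equation}

\smallskip
\emph{Step 2: $u$ is close to the identity.}
By \eqref{near} we have $|\tr u|\le2n+O(\delta)<2n+1$ if $\eta$ is small. But
$\tr u=\tr\gamma$ is an integer congruent to $2n$ modulo $4n+1$. Hence
$\tr u=2n$.

Again by \eqref{near}, $u^tu=1_{2n}+M$ with $M=O(\delta)$. Taking determinants
gives $1=1+\tr M+O(\delta^2)$. Consequently
\begin{equation}\label{identity}
 \norm{u-1_{2n}}^2=\tr(u^tu)-2\tr u+2n=\tr M\ll\delta^2 .
\end{equation}

\smallskip
\emph{Step 3: $\gamma$ is a short translation.}
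Put $R=Y_0^{1/2}$. By \eqref{range}, $\norm{R^{-1}}\ll1$ and
$\norm{R}\ll k^{1/2}$. Multiplying out gives
\[
 u=\begin{pmatrix}R^{-1}(A-X_0C)R&*\\ RCR&*\end{pmatrix}.
\]
We apply \eqref{identity} to one block at a time, using that an integral matrix
of norm less than $1$ is zero. The lower left block gives
$\norm{C}\ll\norm{R^{-1}}^2\delta\ll\eta$, so $C=0$ if $\eta$ is small. The
upper left block then gives
$\norm{A-1_n}\ll\norm{R}\norm{R^{-1}}\delta\ll\eta$, so $A=1_n$ if $\eta$ is
small. Thus $D=1_n$, and $\gamma$ is the translation by
$B\in\Sym(n,\mathbb Z)$.

The upper right block of $u$ is now $R^{-1}BR^{-1}$, whence
$\norm{B}\ll\norm{R}^2\delta\ll k^{1/2}$. Since $B$ is determined by $N$
integer entries, there are $O(k^{N/2})$ possibilities for $\gamma$.
\end{proof}

\end{document}
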